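\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\qW}{\mathsf{Web}}
\newcommand{\qAW}{\mathsf{Web}^\bullet}
\newcommand{\qASch}{\mathsf{Schur}^\bullet}
\newcommand{\qSchu}{\mathsf{Schur}_{\bfu}}
\newcommand{\qDJM}{\mathsf{Schur}^{\mathrm{DJM}}_{\bfu}}
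\newcommand{\Smu}{\mathcal S_{m,\bfu}}
\newcommand{\Hu}{\mathcal H_{m,\bfu}}
\newcommand{\Haff}{\widehat{\mathcal H}_m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Lst}{\Lambda^\ell_{\mathrm{st}}(m)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\SST}{\operatorname{SST}}
\newcommand{\mg}{\mathord{\curlywedge}}
\newcommand{\spl}{\mathord{\curlyvee}}
\newcommand{\ot}{\otimes}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dia}[1]{\begin{tikzpicture}[scale=.5,thick,
  baseline={([yshift=-.5ex]current bounding box.center)}]#1\end{tikzpicture}}

\begin{document}

\title[The web presentation of cyclotomic $q$-Schur algebras]
{A short proof of the web presentation of cyclotomic $q$-Schur algebras}
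\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Song and Wang identified the path algebras of their cyclotomic $q$-Schur
category with the cyclotomic $q$-Schur algebras of Dipper--James--Mathas,
matching a double SST basis with the cellular basis. We give a short proof of
this theorem, valid over any integral domain. One induction removes the dots
from a diagram and moves its traverse-downs below its traverse-ups. This reduces
the spanning problem to level one. No spanning set of dotted diagrams, affine or
cyclotomic, is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%
\section{Introduction}

\subsection{The goal}

Let $\kk$ be an integral domain, let $\ell\ge1$, and fix units
$q,u_1,\dots,u_\ell$ of $\kk$. Put $\bfu=(u_1,\dots,u_\ell)$. For
$\kk=\Z[q,q^{-1}]$ or $\C(q)$, Shen, Song and Wang \cite{SSW25} defined a
diagrammatic category $\qSchu$ by generators and relations. Their main theorem
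says that it presents the cyclotomic $q$-Schur algebras $\Smu$ of \cite{DJM98}.
The goal of this paper is a short and complete proof of that theorem.

Apart from standard facts on symmetric groups and Hecke algebras, we quote two
results, both of which are also used in \cite{SSW25}. One is Brundan's
description of the finite $q$-web category (Proposition~\ref{prop:Bru}). The
other is the basis theorem of Dipper--James--Mathas (Theorem~\ref{thm:DJM}).
From \cite{SSW25} we assume only definitions.

\subsection{The isomorphism theorem}

The morphisms of $\qSchu$ are dotted webs with $\ell$ additional red strands.
Reading upward, a black strand may cross a red one to the right (a
\emph{traverse-up}) or to the left (a \emph{traverse-down}). A semistandard
tableau $\bT$ of shape $\la$ and type $\nu$ gives a diagram
$[\bT]\colon\la\to\nu$, and $\div$ turns diagrams upside down. The permutation
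modules of the cyclotomic Hecke algebras form a category $\qDJM$ whose path
algebras are the $\Smu$.

\begin{alphatheorem}[\cite{SSW25}; Theorems~\ref{thm:G}, \ref{thm:SST}
and~\ref{thm:iso}]\label{thm:A}
Let $m\ge1$.
\begin{enumerate}
\item For $\mu,\nu\in\Lst$, the diagrams $[\bT][\bS]^\div$, with
$\la\in\Par^\ell(m)$, $\bT\in\SST(\la,\nu)$ and $\bS\in\SST(\la,\mu)$, form a
basis of $\Hom_{\qSchu}(\mu,\nu)$.
\item The assignments \eqref{eq:theta} define an isomorphism of categories
$\cG\colon\qSchu\to\qDJM$.
\item The induced isomorphism $\qSchu(m)\cong\Smu$ of path algebras takes
$[\bT][\bS]^\div$ to the cellular basis element $\phi_{\bT\bS}$.
\end{enumerate}
\end{alphatheorem}

For (3) to hold exactly, the cellular basis has to be scaled by certain powers
of $q$. We record them in Remark~\ref{rem:norm}.

\subsection{A triangular factorization}

The main difficulty in Theorem~\ref{thm:A} is to show that the diagrams in (1)
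span. The proof in \cite{SSW25} develops a calculus of dot packets on thick
strands. It then finds spanning sets of dotted diagrams for the affine
categories, cuts them down in the cyclotomic quotient, and straightens the result
along the dominance order. To construct $\cG$, it derives a second presentation
over $\C(q)$. Several of these steps refer to the degenerate case treated in
\cite{SW24a,SW24b}.

We work in the cyclotomic quotient from the start. Let $\cP^+$ (respectively,
$\cP^-$) be the subalgebra of $\qSchu(m)$ generated by the undotted webs and the
traverse-ups (respectively, traverse-downs).

\begin{alphatheorem}[Proposition~\ref{prop:tri}]\label{thm:B}
The product $\cP^+\cP^-$ is a subalgebra of $\qSchu(m)$ containing all the dots.
\end{alphatheorem}

In the quotient, every black strand has a red strand somewhere to its left. A dot
can therefore be traded for webs and trips across that red strand and back. In
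the other direction, moving a traverse-down below a traverse-up creates dots, but
only on objects whose black strands lie further to the left. These two facts
prove Theorem~\ref{thm:B} by induction, and we never need to know which dots are
created.

Next, $\cP^+$ is spanned by $\ell$-tuples of finite webs followed by a shuffle of
their outputs. A semistandard multitableau is, in the same way, an $\ell$-tuple
of semistandard tableaux together with a shuffle. So the level one basis, inserted
between two shuffles, gives exactly the diagrams in Theorem~\ref{thm:A}(1). The
inverses of the dots are dealt with by a formal argument at the end.

The dotted diagram bases and the affine isomorphisms of \cite{SSW25} are separate
results, which we neither use nor reprove.

\subsection{Other works}

The functor $\cG$, the diagrams $[\bT]$, and the plan of mapping a spanning set
onto the basis of \cite{DJM98} are due to Song--Wang \cite{SW24b} and
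Shen--Song--Wang \cite{SSW25}. Related generators appear in the work of
Maksimau--Stroppel \cite{MS21}. The proof of Lemma~\ref{lem:dots} adapts an
argument used in \cite[\S5]{SSW25} to remove inverse dots from cyclotomic webs.

The idea of sorting red--black crossings by direction, and ordering objects by
the positions of their black strands, comes from Webster's stratification of
tensor product algebras \cite{Web17}; see also \cite{StW11}. Factorizations of
$\Smu$ into Borel type subalgebras were found by Du--Rui \cite{DR99}, Sawada
\cite{Saw07} and Shoji--Wada \cite{ShW10}. In the last two papers, tensor
products of $q$-Schur algebras play the role of the Cartan part. These results
concern $\Smu$ itself, so they apply to $\qSchu$ only once Theorem~\ref{thm:A} is
known. Wada \cite{Wad11} obtained a different presentation of $\Smu$. For
triangular bases in general, see \cite{BS24}. The level one basis is the
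$q$-analogue of Green's codeterminant basis \cite{Gre93}; see
\cite[Theorem~3]{Bru25}.

\subsection{The organization}

Section~\ref{sec:cat} contains the definitions and two identities for thick
crossings. In Section~\ref{sec:G}, we construct $\cG$ directly over $\kk$ and
evaluate it on the diagrams $[\bT][\bS]^\div$. In Section~\ref{sec:basis}, we
prove Theorem~\ref{thm:B} and deduce Theorem~\ref{thm:A}.

%
\section{The cyclotomic $q$-Schur category}\label{sec:cat}

In this section, we recall the categories of \cite{SSW25} and the facts about
finite webs that we need. We then prove two identities, which serve only to
construct $\cG$.

\subsection{Definition of $\qSchu$}

We use the balanced $q$-integers $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ and the
corresponding factorials and binomial coefficients. Put
\[
c_s=q^{s(s-1)/2}(q-q^{-1})^s[s]!=q^{s^2}\prod_{j=1}^s(1-q^{-2j}).
\]
Diagrams are read upward, and $fg$ means $f$ on top of $g$. Strands of thickness
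zero are erased, so a generator with a zero subscript is an identity.

\begin{definition}[\cite{SSW25}]
The strict $\kk$-linear monoidal category $\qASch$ is generated by black objects
$a\in\Z_{\ge1}$, red objects $u\in\kk$, and the morphisms
\begin{align*}
\mg_{a,b}&=\dia{\draw (0,0)--(.4,.5)--(.8,0) (.4,.5)--(.4,1);}
  \colon(a,b)\to(a+b),&
\spl_{a,b}&=\dia{\draw (0,1)--(.4,.5)--(.8,1) (.4,.5)--(.4,0);}
  \colon(a+b)\to(a,b),\\
\tau_{a,b}&=\dia{\draw (.8,0)--(0,1);
  \draw[white,line width=4pt] (.2,.25)--(.6,.75);\draw (0,0)--(.8,1);}
  \colon(a,b)\to(b,a),&
\omega_a&=\dia{\draw (0,0)--(0,1);\fill (0,.5) circle (.14);}
  \colon(a)\to(a),\\
U_a&=\dia{\draw (0,0)--(.8,1);\draw[red] (.8,0)--(0,1);}
  \colon(a,u)\to(u,a),&
D_a&=\dia{\draw (.8,0)--(0,1);\draw[red] (0,0)--(.8,1);}
  \colon(u,a)\to(a,u).
\end{align*}
These are the merge, split, crossing, dot, traverse-up and traverse-down.
Crossings and dots are invertible, and $\tau^-_{a,b}:=\tau_{b,a}^{-1}$. For a
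sequence $\gamma$ of black objects, let $U_\gamma\colon(\gamma,u)\to(u,\gamma)$
and $D_\gamma\colon(u,\gamma)\to(\gamma,u)$ be the evident composites of
traverses. Set
\begin{gather*}
\omega_{a,r}=\mg_{r,a-r}(\omega_r\ot1)\spl_{r,a-r},\qquad
g_a(u)=\sum_{t=0}^a(-u)^tq^{-t(a-t)}\omega_{a,a-t},\\
L_{a,b}=(D_b\ot1_a)(1_u\ot\tau_{a,b})(U_a\ot1_b),\qquad
R_{a,b}=(1_b\ot U_a)(\tau_{a,b}\ot1_u)(1_a\ot D_b).
\end{gather*}
The relations among black strands are
\begin{gather}
\begin{gathered}
\mg_{a+b,c}(\mg_{a,b}\ot1)=\mg_{a,b+c}(1\ot\mg_{b,c}),\\
(\spl_{a,b}\ot1)\spl_{a+b,c}=(1\ot\spl_{b,c})\spl_{a,b+c},
\end{gathered}\label{assoc}\\
\spl_{b,d}\mg_{a,c}=\sum_{s,t}q^{st}(\mg_{s,c-t}\ot\mg_{a-s,t})
 (1_s\ot\tau_{a-s,c-t}\ot1_t)(\spl_{s,a-s}\ot\spl_{c-t,t}),\label{mergesplit}\\
\mg_{a,b}\spl_{a,b}=\qb{a+b}{a}1_{a+b},\label{digon}\\
\tau_{a,b}(\omega_a\ot1)=(1\ot\omega_a)\tau^-_{a,b},\qquad
(\omega_b\ot1)\tau_{a,b}=\tau^-_{a,b}(1\ot\omega_b),\label{dotcross}\\
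\spl_{a,b}\,\omega_{a+b}=(\omega_a\ot\omega_b)\spl_{a,b},\qquad
\omega_{a+b}\mg_{a,b}=\mg_{a,b}(\omega_a\ot\omega_b).\label{dotsplit}
\end{gather}
In \eqref{mergesplit}, $a+c=b+d$, and the sum is over $0\le s\le\min(a,b)$ and
$0\le t\le\min(c,d)$ with $t-s=d-a$. The relations involving a red strand are
\begin{gather}
U_\delta(f\ot1_u)=(1_u\ot f)U_\gamma,\qquad
D_\delta(1_u\ot f)=(f\ot1_u)D_\gamma,\label{slide}\\
D_aU_a=g_a(u)\ot1_u,\qquad U_aD_a=1_u\ot g_a(u),\label{redcross}\\
\begin{aligned}
L_{a,b}=\sum_{s=0}^{\min(a,b)}c_s\,&(\mg_{s,b-s}\ot1_u\ot\mg_{a-s,s})\\[-3mm]
&\quad\circ(1_s\ot R_{a-s,b-s}\ot\omega_s)(\spl_{s,a-s}\ot1_u\ot\spl_{b-s,s}),
\end{aligned}\label{redbraid}
\end{gather}
where $f\colon\gamma\to\delta$ in \eqref{slide} is a merge or a split.
\end{definition}

Relation \eqref{redbraid} holds trivially when $a=0$ or $b=0$. In pictures, it
reads
\[
\dia{\draw (2,0)--(0,2.4);\draw[white,line width=4pt] (.7,.84)--(1.3,1.56);
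 \draw (0,0)--(2,2.4);\draw[red] (1,0) to[out=135,in=225] (1,2.4);
 \node at (0,-.4){$\scriptstyle a$};\node at (2,-.4){$\scriptstyle b$};
 \node[red] at (1,-.4){$\scriptstyle u$};}
\;=\;\sum_s c_s\;
\dia{\draw (0,0)--(0,2.4) (2,0)--(2,2.4) (2,.4)--(0,2);
 \draw[white,line width=4pt] (.7,.96)--(1.3,1.44);\draw (0,.4)--(2,2);
 \draw[red] (1,0) to[out=50,in=-50] (1,2.4);\fill (2,1.2) circle (.14);
 \node at (0,-.4){$\scriptstyle a$};\node at (2,-.4){$\scriptstyle b$};
 \node[red] at (1,-.4){$\scriptstyle u$};
 \node at (-.35,1.2){$\scriptstyle s$};\node at (2.45,1.2){$\scriptstyle s$};}.
\]
The definition in \cite{SSW25} also lists a ``balloon'' relation. We omit it,
since it follows at once from \eqref{assoc}, \eqref{digon} and \eqref{dotsplit},
as noted in \cite[\S2.1]{SW26}.

The relations are preserved by the anti-involution $\div$ which fixes objects and
dots, respects $\ot$, and exchanges $\mg_{a,b}\leftrightarrow\spl_{a,b}$,
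$\tau_{a,b}\leftrightarrow\tau_{b,a}$ and $U_a\leftrightarrow D_a$.

\begin{definition}[\cite{SSW25}]
Consider the full subcategory of $\qASch$ on the objects
\[
\la=(\la^{(0)},u_1,\la^{(1)},\dots,u_\ell,\la^{(\ell)}),
\]
where each $\la^{(k)}$ is a possibly empty sequence of black objects. Its
quotient by the relations $1_\la=0$, for $\la^{(0)}\ne\emptyset$, is the
$\kk$-linear category $\qSchu$.
\end{definition}

We discard the objects with $\la^{(0)}\neq\emptyset$. The remaining objects of
total thickness $m$ form the set $\Lst$ of strict $\ell$-multicompositions of
$m$. It contains the set $\Par^\ell(m)$ of multipartitions. We say that the
strands of $\la^{(k)}$ lie in \emph{region $k$}, and write $\bar\la$ for the
composition obtained by erasing the red strands. Morphisms preserve $m$, and the
path algebra is
\[
\qSchu(m)=\bigoplus_{\mu,\nu\in\Lst}\Hom_{\qSchu}(\mu,\nu).
\]

\subsection{The $q$-web category}

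Let $\qW$ be the monoidal category defined by merges, splits and crossings,
subject to \eqref{assoc}--\eqref{digon}. By a \emph{web} we mean a morphism of
$\qW$ or its image in one of the other categories; so webs have no dots. Adding
invertible dots and \eqref{dotcross}--\eqref{dotsplit} defines $\qAW$.

For compositions $\mu,\nu$, let $\Mat_{\nu,\mu}$ be the set of matrices
$A=(a_{ij})$ over $\Z_{\ge0}$ with row sums $\nu$ and column sums $\mu$. The
\emph{chicken foot diagram} $\xi_A\colon\mu\to\nu$ has three layers. First, split
each $\mu_j$ into \emph{legs} $a_{1j},a_{2j},\dots$. Next, use crossings $\tau$
to take the legs from column reading order to row reading order, with no two legs
crossing twice. Finally, merge $a_{i1},a_{i2},\dots$ into $\nu_i$.

\begin{proposition}[{\cite[Theorem~1, \S1 and \S6]{Bru25}}]\label{prop:Bru}
The following hold in $\qW$.
\begin{enumerate}
\item The crossings $\tau$ define a braiding, and
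$\tau_{a,b}\spl_{a,b}=q^{-ab}\spl_{b,a}$.
\item With $\tau^+=\tau$, we have
\[
\tau^\pm_{a,b}=\sum_{k=0}^{\min(a,b)}(-q)^{\pm k}
(\mg_{k,b-k}\ot1_a)(1_k\ot\spl_{b-k,a}\mg_{a-k,b})(\spl_{k,a-k}\ot1_b).
\]
\item The $\xi_A$, for $A\in\Mat_{\nu,\mu}$, span $\Hom_{\qW}(\mu,\nu)$.
\end{enumerate}
\end{proposition}

These facts are proved over $\Z[q,q^{-1}]$, and they pass to $\kk$ by base
change. By (2), relation \eqref{slide} holds for every web $f$. Together with
(1), this lets us \emph{slide} webs through black and red strands.

\subsection{Two relations in $\qAW$}

For $0\le s\le\min(a,b)$ and $f\colon(b)\to(b-s,s)$, put
\[
\Xi^{a,b}_s(f)=(\mg_{s,b-s}\ot\mg_{a-s,s})(1_s\ot\tau_{a-s,b-s}\ot1_s)
(\spl_{s,a-s}\ot f).
\]
The first relation is known; compare \cite[Corollary~6.2]{Bru25} and
\cite[\S2.3]{SSW25}.

\begin{lemma}\label{lem:neg}
We have $\tau^-_{a,b}=\sum_sc_s\,\Xi^{a,b}_s(\spl_{b-s,s})$.
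\end{lemma}

\begin{proof}
In Proposition~\ref{prop:Bru}(2), expand $\spl_{b-k,a}\mg_{a-k,b}$ by
\eqref{mergesplit}. The terms have vertical strands $s-k$ and $s$ and coefficient
$q^{s(s-k)}$, for $k\le s\le\min(a,b)$. By \eqref{assoc} and \eqref{digon}, the
adjacent vertical strands $k$ and $s-k$ fuse, with a factor $\qb sk$. By the
$q$-binomial theorem, the total coefficient of $\Xi^{a,b}_s(\spl_{b-s,s})$ is
\[
\sum_{k=0}^s(-q)^{-k}q^{s(s-k)}\qb sk=q^{s^2}\prod_{j=1}^s(1-q^{-2j})=c_s.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gcross}
For $u\in\kk$, we have in $\qAW$
\[
(g_b(u)\ot1_a)\tau_{a,b}
=\sum_sc_s\,\Xi^{a,b}_s\big((g_{b-s}(u)\ot\omega_s)\spl_{b-s,s}\big).
\]
\end{lemma}

\begin{proof}
Let $b=r+t$. Slide the split of $\omega_{b,r}$ below the crossing and use
\eqref{dotcross}. This gives
\[
(\omega_{b,r}\ot1_a)\tau_{a,b}
=(\mg_{r,t}\ot1_a)(1_r\ot\tau_{a,t})(\tau^-_{a,r}\ot1_t)
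\big(1_a\ot(\omega_r\ot1_t)\spl_{r,t}\big).
\]
Expand $\tau^-_{a,r}$ by Lemma~\ref{lem:neg}. In the $s$th term, slide
$\mg_{a-s,s}$ up through the strand $t$. Reassociate the merge of $(s,r-s,t)$,
and slide $\mg_{r-s,t}$ down through the strand $a-s$. The term becomes
$c_s\Xi^{a,b}_s(f_s)$, where
\begin{align*}
f_s&=(\mg_{r-s,t}\ot1_s)(1_{r-s}\ot\tau_{s,t})
     (\spl_{r-s,s}\,\omega_r\ot1_t)\spl_{r,t}\\
&=(\mg_{r-s,t}\ot1_s)
  \big(\omega_{r-s}\ot\tau_{s,t}(\omega_s\ot1_t)\spl_{s,t}\big)\spl_{r-s,s+t}\\
&=q^{st}(\omega_{b-s,r-s}\ot\omega_s)\spl_{b-s,s}.
\end{align*}
The second equality uses \eqref{dotsplit} and \eqref{assoc}. The third uses
\eqref{assoc} and
\[
\tau_{s,t}(\omega_s\ot1)\spl_{s,t}=(1\ot\omega_s)\tau^-_{s,t}\spl_{s,t}
=q^{st}(1\ot\omega_s)\spl_{t,s}.
\]
Now multiply by $(-u)^tq^{-tr}$ and sum over $t$. For fixed $s$ the range is
$0\le t\le b-s$, and $q^{-tr}q^{st}=q^{-t(b-s-t)}$ is the power of $q$ that
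occurs in $g_{b-s}(u)$.
\end{proof}

%
\section{The functor $\cG$}\label{sec:G}

In this section, we attach an element of the affine Hecke algebra to each
diagram. Left multiplication by these elements gives the functor $\cG$.

\subsection{Cyclotomic $q$-Schur algebras}

The affine Hecke algebra $\Haff$ has generators $H_1,\dots,H_{m-1}$, which
satisfy the braid relations, and commuting generators
$X_1^{\pm1},\dots,X_m^{\pm1}$. The other relations are
\[
(H_i-q^{-1})(H_i+q)=0,\qquad H_iX_iH_i=X_{i+1},\qquad
H_iX_j=X_jH_i\quad(j\ne i,i+1).
\]
Laurent polynomials symmetric in $X_i,X_{i+1}$ commute with $H_i$. Let $*$ be the
anti-involution fixing the generators. The cyclotomic Hecke algebra $\Hu$ is the
quotient of $\Haff$ by the relation $\prod_k(X_1-u_k)=0$.

The group $\fS_m$ acts on $\{1,\dots,m\}$ from the left, and has length function
$l$. A composition $\gamma$ of $m$ cuts $\{1,\dots,m\}$ into consecutive blocks.
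Let $\fS_\gamma$ be its Young subgroup, and let $\fD_\gamma$ be the set of
permutations that are increasing on each block. For
$\emptyset\ne Y\subseteq\fS_m$, put
\[
l(Y)=\max_{w\in Y}l(w),\qquad \br Y=\sum_{w\in Y}q^{l(Y)-l(w)}H_w .
\]
Then $\br Y\br Z=\br{YZ}$ whenever the products $yz$ are distinct and satisfy
$l(yz)=l(y)+l(z)$.

Let $\la$ be any object of $\qASch$ of total thickness $m$. Define
\[
x_\la=\br{\fS_{\bar\la}},\qquad
\pi_\la=\prod_{(u,p)}\prod_{j=1}^p(X_j-u),\qquad
m_\la=x_\la\pi_\la=\pi_\la x_\la=m_\la^* .
\]
There is one pair $(u,p)$ for each red strand of $\la$: its label $u$, and the
total thickness $p$ to its left. We have $H_wx_\la=q^{-l(w)}x_\la$ for
$w\in\fS_{\bar\la}$. If the red labels are $\bfu$, put $M^\la=m_\la\Hu$. This is
zero when $\la^{(0)}\ne\emptyset$, because $\prod_k(X_1-u_k)$ then divides
$\pi_\la$.

The category $\qDJM$ has the same objects as $\qSchu$. Its morphism spaces are
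$\Hom_{\Hu}(M^\mu,M^\nu)$ for $\mu,\nu\in\Lst$, and zero between objects of
different total thickness. Its path algebras are the cyclotomic $q$-Schur
algebras
\[
\Smu=\End_{\Hu}\Big(\bigoplus_{\mu\in\Lst}M^\mu\Big).
\]

For compositions $\gamma,\delta$ of $m$ and $A\in\Mat_{\delta,\gamma}$, let $Y_A$
be the set of $w\in\fD_\gamma$ that send exactly $a_{ij}$ elements of the $j$th
block of $\gamma$ into the $i$th block of $\delta$, for all $i,j$. The sets
$Y_A\fS_\gamma$ are the distinct $(\fS_\delta,\fS_\gamma)$-double cosets.

Let $\la\in\Par^\ell(m)$ and $\nu\in\Lst$. The set $\SST(\la,\nu)$ consists of
the fillings $\bT=(\bT^{(1)},\dots,\bT^{(\ell)})$ of $\la$, with $\bar\nu_i$
entries equal to $i$, such that
\begin{itemize}
\item each $\bT^{(k)}$ has weakly increasing rows and strictly increasing
columns;
\item if $i$ occurs in $\bT^{(k)}$, then the $i$th black strand of $\nu$ lies in
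a region $p\ge k$.
\end{itemize}
Number the rows of $\la$ consecutively. Let $A_\bT\in\Mat_{\bar\nu,\bar\la}$ have
as its $(i,j)$ entry the number of $i$'s in row $j$, and put $Y_\bT=Y_{A_\bT}$.

\begin{theorem}[{\cite[Theorem~6.6]{DJM98}}]\label{thm:DJM}
Let $\mu,\nu\in\Lst$. The maps
\[
\phi_{\bT\bS}\colon M^\mu\to M^\nu,\qquad
m_\mu h\mapsto\br{Y_\bT}\,m_\la\,\br{Y_\bS}^*h,
\]
for $\la\in\Par^\ell(m)$, $\bT\in\SST(\la,\nu)$ and $\bS\in\SST(\la,\mu)$, form a
basis of $\Hom_{\Hu}(M^\mu,M^\nu)$. Together they form a cellular basis of
$\Smu$.
\end{theorem}

\begin{rem}\label{rem:norm}
The generators in \cite{DJM98} are $T_i=q^{-1}H_i$, with Hecke parameter
$q^{-2}$. Applying the elements of $Y_\bT$ to the row reading tableau of $\la$
gives exactly the standard tableaux $\mathfrak t$ with $\nu(\mathfrak t)=\bT$. So
$\br{Y_\bT}=q^{l(Y_\bT)}\sum_{\mathfrak t}T_{d(\mathfrak t)}^*$ in the notation
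used there. Hence $\phi_{\bT\bS}$ is the basis element of \cite{DJM98} multiplied
by $q^e$, where
\[
e=l(Y_\bT)+l(Y_\bS)+l(\fS_{\bar\la})-l(\fS_{\bar\mu}).
\]
These powers of $q$ are not displayed in \cite{SSW25}, but
Theorem~\ref{thm:A}(3) needs them. For example, the basis diagram
$\spl_{1,1}\mg_{1,1}$ squares to $[2]$ times itself. This is true of
$\br{\fS_2}=q+H_1$, and false for $1+T_1$ when $q$ is generic. Parts (1) and (2)
of Theorem~\ref{thm:A} do not depend on the scaling.
\end{rem}

\subsection{Construction of $\cG$}

A \emph{diagram} is a composable word in morphisms $1\ot f\ot1$, where $f$ is a
generator or the inverse of a crossing or dot. Let $w_{a,b}$ be the longest
element of $\fD_{(a,b)}$. Set
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(\mg_{a,b})&=\br{\fD_{(a,b)}},&\theta(\tau_{a,b})&=H_{w_{a,b}},&
\theta(U_a)&=1,\\
\theta(\spl_{a,b})&=1,&\theta(\omega_a)&=X_1\cdots X_a,&
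\theta(D_a)&=\textstyle\prod_{j=1}^a(X_j-u),
\end{aligned}
\end{equation}
and send inverses to inverses. For $1\ot f\ot1$, shift all indices by the total
thickness to the left of $f$. Extend $\theta$ multiplicatively to diagrams, and
then linearly. It takes values in $\Haff$.

\begin{lemma}\label{lem:adj}
For every diagram $f\colon\la\to\mu$, we have
$\theta(f)m_\la=m_\mu\theta(f^\div)^*$.
\end{lemma}

\begin{proof}
The identity is preserved by composition. Applying $*$ shows that it is preserved
by $\div$, and it passes from a crossing or a dot to its inverse. Four cases
remain.

For a merge, $\pi_\la=\pi_\mu$ and $\theta(f)x_\la=x_\mu$. For a crossing, the
element $\theta(f)=\theta(f^\div)^*$ commutes with $\pi_\la=\pi_\mu$, and
$\theta(f)x_\la=x_\mu\theta(f)$. For a dot, $\theta(f)$ commutes with $m_\la$.
For a traverse-down, $x_\la=x_\mu$ and $\theta(f)\pi_\la=\pi_\mu$.
\end{proof}

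\begin{lemma}\label{lem:foot}
For $A\in\Mat_{\delta,\gamma}$, we have $\theta(\xi_A)=\br{Y_A}$. Hence
$\theta(\xi_A)x_\gamma=\br{Y_A\fS_\gamma}$.
\end{lemma}

\begin{proof}
Let $\rho$ list the entries of $A$ in row reading order. The splits contribute
$1$. The crossings contribute $H_d$, where $d$ is the permutation of the legs,
since no two legs cross twice. The merges contribute
$\br{\fS_\delta\cap\fD_\rho}$, by transitivity of minimal coset representatives.
An element of $Y_A$ is the same as a permutation which maps each leg $a_{ij}$
increasingly into the $i$th block of $\delta$. So
$Y_A=(\fS_\delta\cap\fD_\rho)d$. Lengths add in this product because
$d^{-1}\in\fD_\delta$.
\end{proof}

\begin{theorem}\label{thm:G}
There is a $\kk$-linear functor $\cG\colon\qSchu\to\qDJM$ which is the identity
on objects and sends a diagram $f$ to left multiplication by $\theta(f)$.
\end{theorem}

\begin{proof}
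By Lemma~\ref{lem:adj}, a diagram $f\colon\la\to\mu$ gives a map
$M^\la\to M^\mu$. Also $M^\la=0$ if $\la^{(0)}\ne\emptyset$. Call a relation with
source $\la$ \emph{respected} if the images of its two sides under $\theta$ agree
in $\Haff$ after right multiplication by $x_\la$. This property survives
tensoring with identities. The interchange law clearly holds for $\theta$. Since
$m_\la=x_\la\pi_\la$, it suffices to show that \eqref{assoc}--\eqref{redbraid}
are respected.

\emph{Webs.} Both triple merges in \eqref{assoc} give $\br{\fD_{(a,b,c)}}$, and
both triple splits give $1$. Relation \eqref{digon} is the identity
$\sum_{w\in\fD_{(a,b)}}q^{ab-2l(w)}=\qb{a+b}a$. The left side of
\eqref{mergesplit} sends $x_{(a,c)}$ to $\br{\fS_{a+c}}$. The diagrams on the
right are the $\xi_A$ with
$A=\left(\begin{smallmatrix}s&c-t\\a-s&t\end{smallmatrix}\right)$. The longest
element of the double coset of $A$ inverts all pairs except the $st$ pairs with
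one member in each diagonal leg. Hence
$\br{\fS_{a+c}}=\sum_Aq^{st}\br{Y_A\fS_{(a,c)}}$, and Lemma~\ref{lem:foot}
applies.

\emph{Dots.} Relation \eqref{dotsplit} holds because $X_1\cdots X_{a+b}$ is
symmetric. For $w\in\fD_{(r,t)}$, we claim that
\begin{equation}\label{eq:HX}
H_wX_1\cdots X_r=X_{w(1)}\cdots X_{w(r)}H_{w^{-1}}^{-1}.
\end{equation}
If $w\ne1$, choose $i$ such that $\{w(1),\dots,w(r)\}$ contains $i+1$ but not
$i$. Then $s_iw\in\fD_{(r,t)}$ is shorter than $w$, and \eqref{eq:HX} follows by
induction from $H_iX_i=X_{i+1}H_i^{-1}$. The case $w=w_{a,b}$ and its image under
$*$ give \eqref{dotcross}.

By Lemma~\ref{lem:adj}, $\gamma\mapsto x_\gamma\Haff$ is now a functor on $\qAW$.
So every identity in $\qAW$ is respected.

\emph{Red strands.} Relation \eqref{slide} holds because $\prod_j(X_j-u)$ is
symmetric. Summing \eqref{eq:HX} over $w\in\fD_{(r,a-r)}$ with the weights
$q^{r(a-r)-l(w)}$ gives
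\[
\theta(\omega_{a,r})x_{(a)}=q^{r(a-r)}e_r(X_1,\dots,X_a)\,x_{(a)},
\]
where $e_r$ is the elementary symmetric polynomial. Therefore
$\theta(g_a(u))x_{(a)}=\theta(D_a)x_{(a)}$. It follows that $\theta(f)x_\la$ does
not change if we erase the red strand of $f$ and put $g_a(u)$ in place of each
$D_a$. This turns \eqref{redcross} into a tautology, and it turns
\eqref{redbraid} into Lemma~\ref{lem:gcross}.
\end{proof}

\subsection{The SST-ribbon diagrams}

Let $\la,\nu\in\Lst$. Denote by $\Mat^+_{\nu,\la}$ the set of
$A\in\Mat_{\bar\nu,\bar\la}$ such that every nonzero leg starting in a region $k$
of $\la$ ends in a region $p\ge k$ of $\nu$. For such $A$, define
$[A]\colon\la\to\nu$ in the same way as $\xi_A$, but with the red strands
included in the middle layer. That layer is a reduced word for a permutation of
the legs and the red strands. The red strands do not cross each other, and all
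red--black crossings are traverse-ups.

The morphism $[A]$ does not depend on the reduced word. Indeed, two reduced words
are related by interchanges and braid moves. In a braid move, three strands cross
pairwise. Either all three are black, or exactly one is red and it starts on the
right. These moves hold by Proposition~\ref{prop:Bru}(1) and by \eqref{slide} for
$f=\tau_{a,b}$, respectively.

For $\bT\in\SST(\la,\nu)$, we have $A_\bT\in\Mat^+_{\nu,\la}$. The morphism
$[\bT]:=[A_\bT]$ is the SST-ribbon diagram of \cite{SSW25}.

\begin{proposition}\label{prop:match}
For $\bT\in\SST(\la,\nu)$ and $\bS\in\SST(\la,\mu)$, we have
$\cG([\bT][\bS]^\div)=\phi_{\bT\bS}$.
\end{proposition}

\begin{proof}
Since $\theta(U_a)=1$, Lemma~\ref{lem:foot} gives $\theta([A])=\br{Y_A}$. By
Lemma~\ref{lem:adj},
\[
\theta([\bT])\,\theta([\bS]^\div)\,m_\mu=\theta([\bT])\,m_\la\,\theta([\bS])^*
=\br{Y_\bT}\,m_\la\,\br{Y_\bS}^*.\qedhere
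\]
\end{proof}

%
\section{Bases for the cyclotomic $q$-Schur category}\label{sec:basis}

In this section, we show that the diagrams $[\bT][\bS]^\div$ span. Fix $m$ and
write $\cP=\qSchu(m)$. Let $\cP^0$ be the subalgebra spanned by the elements
\[
(f_1\mid\dots\mid f_\ell):=1_{u_1}\ot f_1\ot\dots\ot1_{u_\ell}\ot f_\ell,
\]
where the $f_k$ are webs. Let $\cP^+$ be the subalgebra generated by $\cP^0$ and
the traverse-ups, and put $\cP^-=(\cP^+)^\div$. Here and below, dots and
traverses may be tensored with identities. The word ``dot'' refers to $\omega_a$
and not to its inverse.

\subsection{The triangular factorization}

\begin{lemma}\label{lem:dots}
Every dot lies in the subalgebra of $\cP$ generated by $\cP^0$ and the elements
$1\ot U_aD_a\ot1$.
\end{lemma}

\begin{proof}
We use induction on the thickness $a$ of the dotted strand. By \eqref{dotcross},
\[
1_b\ot\omega_a=\tau_{a,b}(\omega_a\ot1_b)\tau_{b,a}.
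\]
So we may assume that this strand is the first one in its region. As region $0$
is empty, its left neighbor is a red strand $u$. By \eqref{redcross}, the
difference $1_u\ot\omega_a-U_aD_a$ is a linear combination of the
$1_u\ot\omega_{a,r}$ with $r<a$. These are built from webs and thinner dots.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $f\colon(a,\gamma)\to(b,\delta)$ be a web. Then
$(D_b\ot1_\delta)(1_u\ot f)(U_a\ot1_\gamma)$ is a linear combination of
composites $p\,d\,z$, where $z$ is built from webs and dots, $d$ is a
traverse-down or an identity, and $p$ is built from webs and traverse-ups.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Bru}(3), we may take $f=\xi_A$. Put $s=a_{11}$. Order
the crossings of $\xi_A$ in three stages. First, move the legs
$a_{12},a_{13},\dots$ to the left of the other legs of $\gamma$. Next, cross them
with the legs $a_{21},a_{31},\dots$. Then perform the remaining crossings. By
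\eqref{assoc} and sliding, each of the two bunches in the second stage fuses into
one strand. Thus
\[
f=(\mg_{s,b-s}\ot f_2)(1_s\ot\tau_{a-s,b-s}\ot1_\epsilon)(\spl_{s,a-s}\ot f_1)
\]
for some webs $f_1\colon\gamma\to(b-s,\epsilon)$ and
$f_2\colon(a-s,\epsilon)\to\delta$.

Slide $\spl_{s,a-s}$ below $U_a$, and slide $\mg_{s,b-s}$ above $D_b$. The strand
$s$ now crosses the red strand and returns without meeting anything else. By
\eqref{redcross}, our morphism equals
\[
(\mg_{s,b-s}\ot1_u\ot f_2)\big(g_s(u)\ot L_{a-s,b-s}\ot1_\epsilon\big)
(\spl_{s,a-s}\ot1_u\ot f_1).
\]
Apply \eqref{redbraid} to $L_{a-s,b-s}$. In each resulting term, the only
traverses are those of a single $R_{a',b'}$, in which the traverse-down comes
first. All the dots lie in tensor factors beside $R_{a',b'}$, so the interchange
law moves them below it.
\end{proof}

\begin{proposition}\label{prop:tri}
The span $V=\cP^+\cP^-$ is a subalgebra of $\cP$ containing all the dots.
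\end{proposition}

\begin{proof}
Define the \emph{height} of $\la\in\Lst$ to be $\sum_kk|\la^{(k)}|$. Webs and
dots preserve height, and traverse-ups increase it. Let $V_h$ be the sum of the
$1_\la V$ with $\la$ of height $h$. We prove by induction on $h$ that
\begin{enumerate}
\item[(a)] $DV_h\subseteq V$ for every traverse-down $D$;
\item[(b)] $\omega V_h\subseteq V_h$ for every dot $\omega$.
\end{enumerate}
Since $1\in V$ and $\cP^+V\subseteq V$, this proves the proposition.

Assume (a) and (b) for all heights below $h$. By looking at the topmost
traverse-up, we see that $V_h$ is spanned by elements of $\cP^-$ and by elements
$fUv$. Here $f=(f_1\mid\dots\mid f_\ell)$, the factor $U$ is a traverse-up, and
$v\in V_{h'}$ with $h'<h$. Statement (a) is clear for elements of $\cP^-$.

Suppose that $U$ crosses the $j$th red strand. By the interchange law, the webs
$f_k$ with $k\ne j$ move below $U$ and can be absorbed into $v$. So we may assume
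that $f$ acts only in region $j$. If $D$ crosses another red strand, then it
involves neither the $j$th red strand nor the outputs of $f_j$. The interchange
law gives $DfUv=f'U'D'v$ with factors of the same kinds, and this lies in $V$ by
(a) for $h'$. If $D$ crosses the $j$th red strand, Lemma~\ref{lem:exchange}
writes $DfUv$ as a combination of elements $p\,d\,z\,v$. Then $zv\in V_{h'}$ by
(b) for $h'$, so $dzv\in V$ by (a) for $h'$, and hence $p\,d\,z\,v\in V$. This
proves (a).

By (a), the space $V_h$ is stable under left multiplication by the elements
$1\ot U_aD_a\ot1$. It is also stable under $\cP^0$. So (b) follows from
Lemma~\ref{lem:dots}.
\end{proof}

\subsection{Reduction to level one}

Call $E\in\Mat^+_{\nu,\alpha}$ a \emph{shuffle} if each column has exactly one
nonzero entry and, for each $k$, the nonzero entries in the successive columns of
$\alpha^{(k)}$ lie in strictly increasing rows. Then $[E]$ has no splits, and
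strands that start in the same region do not cross in $[E]$.

Let $A\in\Mat^+_{\nu,\la}$. Take the columns of $A$ that belong to $\la^{(k)}$,
and delete the zero rows. Call the resulting matrix $A_k$, and let $\alpha^{(k)}$
be its sequence of row sums. The original positions of the remaining rows are
recorded by a shuffle $E\in\Mat^+_{\nu,\alpha}$. We obtain a bijection
\begin{equation}\label{eq:bij}
A\longleftrightarrow(E;A_1,\dots,A_\ell)
\end{equation}
between $\Mat^+_{\nu,\la}$ and the tuples consisting of a shuffle
$E\in\Mat^+_{\nu,\alpha}$, for some $\alpha\in\Lst$, and matrices
$A_k\in\Mat_{\alpha^{(k)},\la^{(k)}}$.

Suppose that $\la$ is a multipartition. For tableaux, deleting zero rows amounts
to renumbering the entries of a component in an order-preserving way. Hence $A$
comes from $\SST(\la,\nu)$ if and only if each $A_k$ comes from an ordinary
semistandard tableau of shape $\la^{(k)}$ and content $\alpha^{(k)}$.

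\begin{lemma}\label{lem:shuffle}
Under \eqref{eq:bij}, we have $[A]=[E]\,(\xi_{A_1}\mid\dots\mid\xi_{A_\ell})$.
Moreover, $\cP^+=\sum_E[E]\,\cP^0$, where $E$ runs over all shuffles.
\end{lemma}

\begin{proof}
In the product, slide the merges of the $\xi_{A_k}$ up through the crossings of
$[E]$, and apply \eqref{assoc}. The result has the same splits, merges and
permutation as $[A]$. Two legs from the same region can cross only in the lower
factor. Any other two strands can cross only in the upper factor. So the middle
layer is a reduced word, and the product is $[A]$.

By this identity and Proposition~\ref{prop:Bru}(3), the space
$N=\sum_E[E]\,\cP^0$ is the span of all the $[A]$. It contains $1$, and
$N\cP^0\subseteq N$. Let $U$ be a traverse-up composable with $[A]$. Sliding the
splits of the relevant strand below $U$ gives $[A]U=[A']$. Here $A'$ is the same
matrix, with one column now assigned to the preceding region. Thus
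$N\cP^+\subseteq N$, and so $N=\cP^+$.
\end{proof}

The next lemma is the known level one case; see \cite[Theorem~3]{Bru25}. It also
follows quickly from what we have already proved.

\begin{lemma}\label{lem:one}
The space $\Hom_{\qW}(\beta,\alpha)$ is spanned by the
$\xi_{A_P}\xi_{A_Q}^\div$, where $P$ and $Q$ are semistandard tableaux of the
same shape, with contents $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Take $\ell=1$, so that the cyclotomic Hecke algebra is the finite Hecke algebra,
with basis $\{H_w\}$. Consider the map $f\mapsto\cG(1_{u_1}\ot f)$. By
Lemma~\ref{lem:foot}, the images of the $\xi_A$ send $x_\beta$ to sums over
distinct double cosets, so they are linearly independent. Since the $\xi_A$ span,
the map is injective. By Proposition~\ref{prop:match} and Theorem~\ref{thm:DJM},
the images of the $\xi_{A_P}\xi_{A_Q}^\div$ span its target.
\end{proof}

\subsection{The double SST basis}

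\begin{theorem}\label{thm:SST}
For $\mu,\nu\in\Lst$, the morphisms
\begin{equation}\label{eq:SST}
[\bT][\bS]^\div,\qquad \la\in\Par^\ell(m),\quad\bT\in\SST(\la,\nu),\quad
\bS\in\SST(\la,\mu),
\end{equation}
form a basis of $\Hom_{\qSchu}(\mu,\nu)$.
\end{theorem}

\begin{theorem}\label{thm:iso}
The functor $\cG$ is an isomorphism of categories. For each $m$, it induces an
algebra isomorphism $\qSchu(m)\to\Smu$ with $[\bT][\bS]^\div\mapsto\phi_{\bT\bS}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:SST} and~\ref{thm:iso}]
By Lemma~\ref{lem:shuffle} and its image under $\div$,
\[
V=\cP^+\cP^-=\sum_{E,F}[E]\,\cP^0\,[F]^\div,
\]
where $E$ and $F$ run over shuffles. Apply Lemma~\ref{lem:one} in each region. We
find that $V$ is spanned by the products
\[
[E]\,(\xi_{A_{P_1}}\mid\dots\mid\xi_{A_{P_\ell}})\,
\Big([F]\,(\xi_{A_{Q_1}}\mid\dots\mid\xi_{A_{Q_\ell}})\Big)^\div,
\]
where $P_k$ and $Q_k$ are semistandard of a common shape $\la^{(k)}$. By
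Lemma~\ref{lem:shuffle} and the paragraph before it, these products are exactly
the elements \eqref{eq:SST}, for all $\mu$ and $\nu$.

By Proposition~\ref{prop:match} and Theorem~\ref{thm:DJM}, $\cG$ takes this
spanning family to a basis of $\Smu$. So the family is a basis of $V$, and
$\cG\colon V\to\Smu$ is bijective.

It remains to show that $V=\cP$. By Proposition~\ref{prop:tri}, $V$ is a
subalgebra containing all webs, traverses and dots. So we need only show that it
contains the inverse of each dot $\omega\in1_\la\cP1_\la$. Choose
$y\in1_\la V1_\la$ with $\cG(y)=\cG(\omega^{-1})$. Then $\omega y-1_\la$ lies in
$V$ and is killed by $\cG$, so it is zero. Hence $\omega^{-1}=y\in V$, and
$V=\cP$.

Finally, $\cG$ is the identity on objects, and both path algebras equal $\kk$
when $m=0$. So $\cG$ is an isomorphism of categories.
\end{proof}

\end{document}
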